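\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\QD}{\mathrm{QD}(T_1,T_2)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{A Short Proof That Computing Quartet Distance\\
Is Equivalent to Counting 4-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quartet distance between two unrooted trees with the same $n$ leaves counts the
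four-element sets of leaves on which the trees disagree. Dudek and Gawrychowski
[STOC 2019] proved that computing it is equivalent, up to polylogarithmic factors, to
counting 4-cycles in a simple graph with $n$ edges. They deduced algorithms running in
$\Oh(n^{1.48})$ and $\Ot(nd^{0.77})$ time,\footnote{The notation $\Ot$ suppresses factors
$\log^{\Oh(1)}n$.} where $d$ is the maximum degree.

We give a short, self-contained proof of the equivalence and recover both bounds. Because a
path has one more edge than it has inner nodes, the quartet distance can be written as a
signed sum of values of one polynomial of degree 4. One part of this sum is, term by term,
a count of 4-cycles, and the remainder can be evaluated in $\Oh(n\log^3 n)$ time. Both
reductions follow from this statement. The proof needs no classification of four-edge
graphs, no top trees, no range counting, and no earlier algorithm for quartets.
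\end{abstract}

\section{Introduction}

Different data sets and inference methods often yield different evolutionary trees for the
same species, and one would like to measure how far apart the trees are. For unrooted trees
a standard measure, due to Estabrook et al.~\cite{EMM85}, compares them on all
\emph{quartets}, that is, sets of four leaves. A quartet $\{a,b,c,d\}$ forms the
\emph{butterfly} $ab|cd$ in a tree if the path from $a$ to $b$ and the path from $c$ to $d$
have no common node. It forms at most one of its three possible butterflies, and it forms a
\emph{star} if it forms none. These are its four possible \emph{topologies}.

\begin{definition}
For trees $T_1,T_2$ with a common set of $n$ leaves, the \emph{quartet distance} $\QD$
counts the quartets whose topology in $T_1$ differs from their topology in $T_2$.
\end{definition}

For binary trees, Brodal, Fagerberg and Pedersen~\cite{BFP04} compute the distance in
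$\Oh(n\log n)$ time. For trees of maximum degree $d$, Christiansen et al.~\cite{CMPRS06}
obtained $\Oh(n^2d)$, Nielsen et al.~\cite{NKMP11} obtained $\Oh(n^{2.688})$, and Brodal et
al.~\cite{BFMPS13} obtained $\Oh(nd\log n)$. None of these bounds is subquadratic when $d$
is linear in $n$.

\paragraph{Fine-grained complexity.}
Dudek and Gawrychowski~\cite{DG19} showed that the obstacle created by large degrees is
exactly the problem of counting 4-cycles.

\begin{theorem}[\cite{DG19}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Counting 4-cycles in a simple graph with $m$ edges reduces in $\Oh(m)$ time to
computing one quartet distance. The trees have $m$ leaves if the graph is bipartite, and
$2m$ leaves otherwise.\footnote{The statement in~\cite{DG19} says $m$ leaves. Its proof,
like ours, first doubles the graph to make it bipartite.}
\item[(b)] If 4-cycles in simple graphs with $m$ edges can be counted in $\Oh(m^\gamma)$
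time, where $\gamma\ge1$, then the quartet distance can be computed in $\Ot(n^\gamma)$ time.
\item[(c)] The quartet distance can be computed in $\Oh(n^{1.48})$ time, and in
$\Ot(nd^{0.77})$ time if all degrees are at most $d$.
\end{enumerate}
\end{theorem}

By (a), an $\Oh(n^{4/3-\varepsilon})$ time algorithm for the quartet distance would break
the conjectured $m^{4/3}$ barrier for detecting a 4-cycle~\cite{DKS17}.

The proof in~\cite{DG19} has many components. It lists the 16 bipartite shapes with four
edges and derives relations between their counts, once for simple graphs and again for
multigraphs. It counts the butterflies shared by the trees by calling the algorithm
of~\cite{BFMPS13}. To count the shared stars, it builds top trees for both inputs,
distinguishes two types of stars, and corrects for stars missed by the main count, using
orthogonal range queries and a dynamic structure on heavy paths. Finally, it removes edge
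multiplicities by interpolation. For this last step the same authors later gave a much
shorter argument, in their work on permutation patterns~\cite{DG20}.\footnote{Our
comparison is with these two papers. We have not examined the treatment in Dudek's
dissertation~\cite{Dudek23}.} It is natural to ask the same of the other steps.

\begin{question}\label{q:simple}
Can the 4-cycles be read off directly from a formula for the quartet distance?
\end{question}

\paragraph{Our contribution.}
We answer Question~\ref{q:simple} and thereby reprove all of Theorem~\ref{thm:main}. With
any two trees we associate explicit bipartite multigraphs $M^{uv}$, which have
$\Oh(n\log^2n)$ edges in total, and show that
\[
\QD+\sum_{u,v}(\text{number of 4-cycles in }M^{uv})
\]
can be computed in $\Oh(n\log^3n)$ time, and in linear time if the trees have constant
depth (Theorem~\ref{thm:key}). Knowing either summand gives the other, so one argument
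serves both directions. Parts (a) and (b) are proved from scratch. Part (c) additionally
uses the same two algorithms for counting 4-cycles as~\cite{DG19}.

\paragraph{Overview of the methods.}
We never count stars. We represent each tree by a family of signed pairs of leaf sets, with
a positive pair for every edge and a negative pair for every two branches at a node. Each
butterfly of the tree is then counted with total weight one. Comparing a pair from $T_1$
with a pair from $T_2$ involves just four intersection sizes, and their product is the
weight of a 4-cycle.

Call a pair hard if it consists of two light subtrees in the heavy-light decomposition, and
easy otherwise. Comparing hard pairs with hard pairs produces the multigraphs $M^{uv}$,
which are small because a leaf has few light ancestors. The easy pairs of a tree can all be
visited by moving $\Oh(n\log n)$ leaves, one at a time. During this walk we maintain the
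comparison of the current pair with the whole other tree.

Several ingredients come from earlier work. Expressing the distance through equal and
different butterflies, and counting these from matrices of intersection sizes, is the
approach of~\cite{CMPRS06,NKMP11}. Recolouring the smaller subtrees of one tree while
maintaining polynomials in a balanced decomposition of the other is the technique
of~\cite{BFP04}, developed further in~\cite{BFMPS13}. Counters summed over light children
are also used in~\cite{DG19}. The constructions in Section~\ref{se:lower} are those
of~\cite{DG19}, with a new analysis, and the argument in Section~\ref{se:multi} is adapted
from~\cite[Lemmas 2.5 and 2.6]{DG20}. Counting edges minus nodes is the usual Euler
characteristic. What we add is its use here, together with the division into easy and hard
pairs, which removes the case analyses.

\section{Preliminaries}\label{se:prelim}

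We work in the word RAM model. All numbers in our reductions have $\Oh(\log n)$ bits.

\paragraph{Cycles.}
We write $C_4(G)$ for the number of 4-cycles, induced or not, in a simple graph $G$. A
nonnegative integer matrix $M$, given by the list of its nonzero entries, describes a
bipartite multigraph with $M_{ij}$ edges between row $i$ and column $j$. Its number of
4-cycles is
\[
C_4(M)=\sum_{i<i',\ j<j'}M_{ij}M_{i'j}M_{i'j'}M_{ij'}.
\]
The following is needed only for Theorem~\ref{thm:main}(c). The two exponents are upper
bounds on $\frac{4\omega-1}{2\omega+1}$ and $\omega$, where $\omega<2.373$ is the exponent
of matrix multiplication~\cite{LeGall14}.

\begin{fact}\label{fact:c4}
For a simple graph $G$ with $k$ nodes and $m$ edges, $C_4(G)$ can be computed in
$\Oh(m^{1.478})$ time~\cite{VWWY15}, and also in $\Oh(k^{2.373})$ time~\cite{AYZ97}.
\end{fact}

\paragraph{Trees.}
Let $X$ be the set of leaves, with $|X|=n\ge4$. Nodes of degree 2 can be suppressed without
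changing any topology. We allow them, provided that each tree has $\Oh(n)$ nodes. Root each
tree at an internal node. Let $L_u$ be the set of leaves in the subtree of $u$, and let
$O_u=X\setminus L_u$. A node counts as its own ancestor.

We use the heavy-light decomposition~\cite{ST83}. Every internal node picks a child $h$
with the largest $|L_h|$ as its \emph{heavy} child, and its other children are
\emph{light}. The edges to heavy children partition the nodes into \emph{heavy paths}, each
ending at a leaf. Let $\lambda$ be the least integer such that, in both trees, every
root-to-leaf path meets at most $\lambda$ heavy paths and every heavy path has at most
$2^\lambda$ nodes. A light child has at most half of the leaves of its parent, so
$\lambda=\Oh(\log n)$. For trees of constant depth, $\lambda=\Oh(1)$.

For internal nodes $u\in T_1$ and $v\in T_2$, let $M^{uv}$ be the matrix with a row for
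each light child $i$ of $u$, a column for each light child $j$ of $v$, and entries
\[
M^{uv}_{ij}=|L_i\cap L_j|.
\]

\begin{lemma}\label{le:size}
The entries of one matrix $M^{uv}$ sum to at most $n$, and the entries of all of them sum
to at most $n\lambda^2$. All nonzero entries can be listed, grouped by matrix, in
$\Oh(n\lambda^2)$ time.
\end{lemma}
\begin{proof}
Within one matrix the sets $L_i\cap L_j$ are disjoint. Overall, a leaf contributes one unit
for each choice of a light ancestor $i$ in $T_1$ and a light ancestor $j$ in $T_2$, so at
most $\lambda^2$ units. Generate the corresponding tuples $(u,v,i,j)$ by jumping between
the tops of heavy paths, radix sort them, and count repetitions.
\end{proof}

Both reductions rest on the next theorem, which we prove in Section~\ref{se:key}.

\begin{theorem}\label{thm:key}
The number $\QD+\sum_{u,v}C_4(M^{uv})$ can be computed in $\Oh(n\lambda^3)$ time.
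\end{theorem}

\section{From 4-Cycles to Quartet Distance}

We first derive Theorem~\ref{thm:main}(a). We then show that edge multiplicities make
counting 4-cycles harder by at most a polylogarithmic factor.

\subsection{From Simple Graphs to Trees}\label{se:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If the graph is not bipartite, replace each node $x$ by $x_1,x_2$ and each edge $xy$ by
$x_1y_2$ and $x_2y_1$. This doubles the number of edges. It also doubles the number of
4-cycles, since a new 4-cycle is an old one together with a choice of the two opposite
nodes that get index 1.

So let $G$ be bipartite with sides $V_1,V_2$ and no isolated nodes. We may assume that it
has at least four edges and that $|V_1|,|V_2|\ge2$, as otherwise $C_4(G)=0$. The leaves of
both trees are the edges of $G$. In $T_i$, the children of the root are the nodes of $V_i$,
and the children of $x\in V_i$ are the edges incident to $x$. The depth is 2, so
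Theorem~\ref{thm:key} turns $\QD$ into $\sum_{u,v}C_4(M^{uv})$ in $\Oh(m)$ time.

If $u$ is not the root, its children are leaves, so each row of $M^{uv}$ has at most one
nonzero entry and $C_4(M^{uv})=0$. The same holds, with columns, if $v$ is not the root.
The matrix of the two roots describes $G-h_1-h_2$, where $h_1,h_2$ are their heavy
children. We have therefore found $C_4(G-h_1-h_2)$. It remains to add the 4-cycles through
$h_1$ in $G$ and those through $h_2$ in $G-h_1$. The number of 4-cycles through a node $h$
is $\sum_{x\ne h}\binom{c_x}{2}$, where $c_x$ is the number of common neighbours of $h$ and
$x$. All $c_x$ are found in $\Oh(m)$ time by scanning the adjacency lists of the neighbours
of $h$.
\end{proof}

\subsection{Removing Multiplicities}\label{se:multi}

\begin{lemma}\label{le:multi}
Let $M$ have at most $k$ rows, at most $k$ columns and $s$ nonzero entries, each at most
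$n$. Then $C_4(M)$ can be computed in $\Oh(s\log^4n)$ time plus $\Oh(\log^4n)$ calls to
counting 4-cycles in simple graphs with at most $4k$ nodes and $4s$ edges.
\end{lemma}
\begin{proof}
Discard the zero rows and columns, and let
$W(P,Q,R,S)=\sum_{i,i',j,j'}P_{ij}Q_{i'j}R_{i'j'}S_{ij'}$. Separating the terms with $i=i'$
or $j=j'$ gives
\[
W(M,M,M,M)=4C_4(M)+\sum_i\Bigl(\sum_jM_{ij}^2\Bigr)^2
+\sum_j\Bigl(\sum_iM_{ij}^2\Bigr)^2-\sum_{i,j}M_{ij}^4 .
\]
The last three sums take $\Oh(s)$ time. Write $M=\sum_p2^pM^{(p)}$ in binary. As $W$ is
linear in each argument, it suffices to evaluate it on $\Oh(\log^4n)$ quadruples
$(P,Q,R,S)$ of 0/1 matrices with at most $s$ ones each.

For such a quadruple, build a simple graph on four disjoint layers, which hold the possible
values of $i$, $j$, $i'$ and $j'$. Join cyclically consecutive layers according to $P$,
$Q$, $R$ and $S$. Then $W(P,Q,R,S)$ is the number of 4-cycles that meet all four layers. By
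inclusion-exclusion this is $\sum_Y(-1)^{|Y|}C_4(G_Y)$, where $Y$ ranges over the 16 sets
of layers and $G_Y$ is the graph with the layers in $Y$ deleted.
\end{proof}

\section{From Quartet Distance to 4-Cycles}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Theorem~\ref{thm:key}, it suffices to compute $C_4(M^{uv})$ for all nonzero matrices
$M^{uv}$. Let $s_{uv}$ be the number of nonzero entries of $M^{uv}$. Lemma~\ref{le:size}
gives $s_{uv}\le n$ and $\sum s_{uv}=\Ot(n)$. With Lemma~\ref{le:multi}, the total time is
\[
\Ot\Bigl(n+\sum s_{uv}^\gamma\Bigr)
=\Ot\Bigl(n+n^{\gamma-1}\sum s_{uv}\Bigr)=\Ot(n^\gamma).
\]
This proves (b). By Fact~\ref{fact:c4} we can take $\gamma=1.478$, which gives
$\Oh(n^{1.48})$.

If the degrees are at most $d$, every $M^{uv}$ has at most $d$ rows and $d$ columns. Answer
each call with the better of the two algorithms from Fact~\ref{fact:c4}. A minimum is at
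most a weighted geometric mean, so up to a constant factor a call costs
\[
\min\{s_{uv}^\gamma,\,d^{2.373}\}\le s_{uv}\,d^{2.373(1-1/\gamma)}\le s_{uv}\,d^{0.77}.
\]
Summing over all calls gives $\Ot(nd^{0.77})$.
\end{proof}

\section{Isolating the 4-Cycles}\label{se:key}

In this section we prove Theorem~\ref{thm:key}. We write the distance as a signed sum,
locate the 4-cycles in it, and then evaluate the remaining terms.

\subsection{A Formula for the Distance}

A \emph{split} $A|A'$ is an unordered pair of disjoint subsets of $X$, called its
\emph{sides}. They need not cover $X$. The split \emph{displays} the butterfly $ab|cd$ if
one side contains $a,b$ and the other contains $c,d$. For a tree $T$, let $\cS(T)$ be the
following multiset of signed splits.
\begin{itemize}
\item Every edge $e$ gives the split between the leaf sets of the two components of $T-e$,
with sign $+1$.
\item Every node $u$ gives, for every two distinct components of $T-u$, the split between
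their leaf sets, with sign $-1$.
\end{itemize}

\begin{lemma}\label{le:euler}
The signs of the splits in $\cS(T)$ that display $ab|cd$ sum to $1$ if the quartet forms
$ab|cd$ in $T$, and to $0$ otherwise.
\end{lemma}
\begin{proof}
An edge or a node gives a split displaying $ab|cd$ if and only if deleting it leaves the
paths from $a$ to $b$ and from $c$ to $d$ intact and in different components. It then gives
exactly one such split. If the two paths meet, no edge or node has this property. Otherwise
the shortest path connecting them has $k\ge1$ edges, and the property holds precisely for
its $k$ edges and its $k-1$ inner nodes.
\end{proof}

For splits $\sigma$ and $\tau$, let $\ip\sigma\tau=\ip\tau\sigma$ count the quartets on
which both display a butterfly, with weight 2 if the two butterflies are equal and weight 1
otherwise. Let $\sigma=A|A'$ and $\tau=B|B'$. A quartet of weight 1 has one leaf in each of
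the four intersections of a side of $\sigma$ with a side of $\tau$. A quartet of weight 2
has two leaves in each of $A\cap B$ and $A'\cap B'$, or two in each of $A'\cap B$ and
$A\cap B'$. Hence, for $y=(|A\cap B|,|A'\cap B|)$ and $z=(|A\cap B'|,|A'\cap B'|)$,
\begin{equation}\label{eq:kappa}
\ip\sigma\tau=\kappa(y,z):=y_1y_2z_1z_2
+2\binom{y_1}{2}\binom{z_2}{2}+2\binom{y_2}{2}\binom{z_1}{2}.
\end{equation}
We regard $\kappa$ as a polynomial. It has degree 4 and satisfies $\kappa(y,z)=\kappa(z,y)$
and $\kappa(0,z)=0$. For multisets of signed splits, put
$\ip{\mathcal F}{\mathcal G}=\sum_{\sigma\in\mathcal F,\,\tau\in\mathcal G}
\sgn(\sigma)\sgn(\tau)\ip\sigma\tau$.
Write $\cS_i=\cS(T_i)$, and let $r_i$ be the number of quartets that form a butterfly in
$T_i$.

\begin{lemma}\label{le:formula}
$\QD=r_1+r_2-\ip{\cS_1}{\cS_2}$, and $r_1,r_2$ can be computed in $\Oh(n)$ time.
\end{lemma}
\begin{proof}
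Fix a quartet and two butterflies $\beta_1,\beta_2$ on it, possibly equal. Sum
$\sgn(\sigma)\sgn(\tau)$ over all $\sigma\in\cS_1$ displaying $\beta_1$ and $\tau\in\cS_2$
displaying $\beta_2$. By Lemma~\ref{le:euler}, the result is 1 if the quartet forms
$\beta_1$ in $T_1$ and $\beta_2$ in $T_2$, and 0 otherwise. So the quartet contributes to
the right-hand side $1+1-2=0$ if it forms equal butterflies, $1+1-1=1$ if it forms
different butterflies, $1$ if it forms a butterfly and a star, and $0$ if it forms two
stars. This is its contribution to $\QD$.

Again by Lemma~\ref{le:euler},
$r_i=\sum_{A|A'\in\cS_i}\sgn(A|A')\binom{|A|}{2}\binom{|A'|}{2}$. The terms given by one
node can be summed in time proportional to its degree, using
$2\sum_{p<q}x_px_q=(\sum_px_p)^2-\sum_px_p^2$.
\end{proof}

A split with a side of size at most 1 displays nothing, so we may add or drop such splits.
We can thus take $\cS_i$ to consist of the following splits for every internal node $u$.
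Here $h$ is the heavy child of $u$, $w$ ranges over its light children, and $\{w,w'\}$
ranges over pairs of distinct light children.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc|c}
type & 1 & 2 & 3 & 4 & 5\\ \hline
split & $L_u|O_u$ & $L_h|O_u$ & $L_w|O_u$ & $L_w|L_h$ & $L_w|L_{w'}$\\
sign & $+$ & $-$ & $-$ & $-$ & $-$
\end{tabular}
\end{center}
Type 1 comes from the edge above $u$, and the other types come from $u$ itself. Let $\cE_i$
consist of the $\Oh(n)$ splits of types 1--4, which we call \emph{easy}. Let $\cH_i$
consist of the splits of type 5, which we call \emph{hard}. Then
\begin{equation}\label{eq:four}
\QD=r_1+r_2-\ip{\cE_1}{\cE_2}-\ip{\cE_1}{\cH_2}-\ip{\cH_1}{\cE_2}-\ip{\cH_1}{\cH_2}.
\end{equation}

\subsection{Hard Splits}

\begin{lemma}\label{le:hard}
The number $\ip{\cH_1}{\cH_2}-\sum_{u,v}C_4(M^{uv})$ can be computed in $\Oh(n\lambda^2)$
time.
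\end{lemma}
\begin{proof}
Fix $u$ and $v$, and put $M=M^{uv}$ and $N_{ij}=\binom{M_{ij}}{2}$. A hard split at $u$ is
a choice of two rows of $M$, a hard split at $v$ is a choice of two columns, and their
signs multiply to $+1$. Summed over these choices, the first term of~\eqref{eq:kappa} gives
$C_4(M)$. The other two terms give
\[
\sum_{i\ne i',\ j\ne j'}N_{ij}N_{i'j'}
=\Bigl(\sum_{i,j}N_{ij}\Bigr)^2-\sum_i\Bigl(\sum_jN_{ij}\Bigr)^2
-\sum_j\Bigl(\sum_iN_{ij}\Bigr)^2+\sum_{i,j}N_{ij}^2 .
\]
Evaluating this takes time linear in the number of nonzero entries of $M$. The claim
follows from Lemma~\ref{le:size}.
\end{proof}

\subsection{Easy Splits}

We keep a \emph{current split} $\sigma=A|A'$, which has sign $+1$ and is initially
$\emptyset|\emptyset$. An \emph{update} inserts one leaf into a side or deletes one leaf
from a side. In the next two lemmas $T$ is either of the two trees, and $\cE$ and $\cH$ are
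its easy and hard splits.

\begin{lemma}\label{le:walk}
In $\Oh(n\lambda)$ time we can generate a sequence of $\Oh(n\lambda)$ updates that takes
the current split through all splits of $\cE$.
\end{lemma}
\begin{proof}
Handle each type separately. First move to a base split, which is $\emptyset|X$ for types
1--3 and $\emptyset|\emptyset$ for type 4. Then, for each heavy path, visit the splits of
this type at its nodes from the bottom up, and return to the base split.

Let $p$ be the top of the path. All these splits agree with the base split outside $L_p$.
As we go up, each side only grows ($L_u$ or $L_h$), only shrinks ($O_u$), or runs through
pairwise disjoint sets ($L_w$). So the path causes $\Oh(1)$ updates for each leaf of $L_p$
and none for other leaves. Every leaf lies below at most $\lambda$ tops, hence
$\sum_p|L_p|\le n\lambda$.

To generate the updates, number the leaves of $T$ from left to right. Every side is then an
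interval or the complement of one, so the difference between consecutive splits consists of
$\Oh(1)$ intervals, found in constant time. Performing deletions before insertions keeps
the sides disjoint.
\end{proof}

\begin{lemma}\label{le:maintain}
After $\Oh(n)$ preprocessing, $\ip\sigma\cE$ and $\ip\sigma\cH$ can be maintained in
$\Oh(\lambda^2)$ time per update.
\end{lemma}
\begin{proof}
Below, $x$ and $y$ are pairs of formal variables. Every polynomial has degree at most 4 in
these four variables, and its coefficients are multiples of $\frac12$ of magnitude
$n^{\Oh(1)}$. We store it by its $\Oh(1)$ coefficients, so addition, evaluation and
shifting of the variables take constant time.

For a node $v$ let $z_v=(|A\cap L_v|,|A'\cap L_v|)$, and let $t=(|A|,|A'|)$. We store $t$,
and we store $z_v$ only if $v$ is a light child or a leaf. An update changes
$\Oh(\lambda)$ of these vectors. For each internal node $v$ we also store the vector and
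the polynomial
\[
\ell_v=\sum_w z_w,\qquad K_v(x)=\sum_w\kappa(z_w,x),
\]
where $w$ ranges over the light children of $v$.

\smallskip\noindent\emph{Maintaining $\ip\sigma\cH$.}
By~\eqref{eq:kappa}, this is minus the sum of $\kappa(z_w,z_{w'})$ over all pairs
$\{w,w'\}$ of light siblings. Suppose that $z_w$ changes from $z$ to $z'$ for a light child
$w$ of $v$. The polynomial $K(x)=K_v(x)-\kappa(z,x)$ accounts for the other light children
of $v$. We subtract $K(z')-K(z)$ from $\ip\sigma\cH$, set $K_v(x)=K(x)+\kappa(z',x)$, and
add $z'-z$ to $\ell_v$. This takes constant time.

\smallskip\noindent\emph{Maintaining $\ip\sigma\cE$.}
Let $v$ be an internal node with heavy child $h$. Then $z_v=z_h+\ell_v$, and the
corresponding vector for $O_v$ is $t-z_h-\ell_v$. By~\eqref{eq:kappa}, the easy splits at
$v$ contribute $f_v(z_h,t)$, where
\[
f_v(x,y)=\kappa(x+\ell_v,\,y-x-\ell_v)-\kappa(x,\,y-x-\ell_v)-K_v(y-x-\ell_v)-K_v(x).
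\]
The four terms correspond to the four types, in order. For a leaf $v$ put $\ell_v=z_v$ and
$f_v=0$. For a segment $I=(v_1,\dots,v_k)$ of a heavy path, listed from the bottom up,
define
\[
\ell_I=\sum_{i=1}^k\ell_{v_i},\qquad
f_I(x,y)=\sum_{i=1}^kf_{v_i}(x+\ell_{v_1}+\dots+\ell_{v_{i-1}},\,y).
\]
If $I$ is a whole heavy path and $i\ge2$, then $v_{i-1}$ is the heavy child of $v_i$ and
$\ell_{v_1}+\dots+\ell_{v_{i-1}}=z_{v_{i-1}}$. Therefore $\ip\sigma\cE=F(t)$, where
$F(y)=\sum_Pf_P(0,y)$ is a sum over all heavy paths $P$. Moreover, if a segment $J$ lies
directly above $I$, their concatenation satisfies
\begin{equation}\label{eq:concat}
\ell_{IJ}=\ell_I+\ell_J,\qquad f_{IJ}(x,y)=f_I(x,y)+f_J(x+\ell_I,\,y).
\end{equation}

Halve each heavy path recursively, and store $(\ell_I,f_I)$ for every resulting segment
$I$. There are $\Oh(n)$ segments, and each node lies in at most $\lambda+1$ of them. Also
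store the polynomial $F$. An update of a leaf $a$ changes $(\ell_v,f_v)$ only if $v=a$ or
$v$ is the parent of a light ancestor of $a$, so for at most $\lambda$ nodes. For each such
$v$, recompute the segments containing it, shortest first, using~\eqref{eq:concat}. Then
replace the summand of its heavy path in $F$. Finally, evaluate $F(t)$. The total time is
$\Oh(\lambda^2)$.

For $\sigma=\emptyset|\emptyset$ all stored vectors and polynomials are zero, so the
preprocessing takes $\Oh(n)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Feed the updates of Lemma~\ref{le:walk} for $T_1$ to the structure of
Lemma~\ref{le:maintain} for $T_2$. For each split of $\cE_1$, read the two maintained
values when it is visited and multiply them by its sign. Summing gives $\ip{\cE_1}{\cE_2}$
and $\ip{\cE_1}{\cH_2}$ in $\Oh(n\lambda^3)$ time. Exchanging the roles of the trees gives
$\ip{\cH_1}{\cE_2}$. Lemma~\ref{le:formula} gives $r_1$ and $r_2$, and Lemma~\ref{le:hard}
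gives $\ip{\cH_1}{\cH_2}-\sum_{u,v}C_4(M^{uv})$. Substituting these numbers
into~\eqref{eq:four} yields $\QD+\sum_{u,v}C_4(M^{uv})$.
\end{proof}

\end{document}
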